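\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\CC{\mathcal C}\def\FF{\mathcal F}\def\GG{\mathcal G}\def\HH{\mathcal H}
\def\II{\mathcal I}\def\OO{\mathcal O}\def\RR{\mathcal R}
\def\WW{\mathcal W}\def\ZZ{\mathcal Z}
\DeclareMathOperator{\Amp}{Amp}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nef}{Nef}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\len}{length}

\begin{document}

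\title{Nef cones of Hilbert schemes of points in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion for a tautological divisor on the Hilbert scheme of $n$ points on a smooth projective variety to be nef, for $n$ large. It holds in every dimension, and says that the only obstructions are pencils on curves of bounded degree.

The criterion and its proof have three consequences:

1. We determine the nef cone of the Hilbert scheme for $n\gg0$ on every variety of Picard rank one with $b_1=0$. This extends a theorem of Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf and Zhao on surfaces.

2. We determine it for $n\gg0$ on every Fano manifold, and show that it is rational polyhedral.

3. We compute the exact order of very ampleness of all large powers of an ample line bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
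\tableofcontents

\section{Introduction}

In this paper, we compute nef cones of Hilbert schemes of many points on smooth projective varieties of any dimension. The answer depends only on the classes and the arithmetic genera of the curves of small degree on the variety.

\subsection*{Hilbert schemes of points}
Let $X$ be a smooth complex projective variety of dimension $d\ge2$, and let $X^{[n]}$ be its Hilbert scheme of $n\ge 2$ points. A class $D\in N^1(X)$ induces a class on $\Sym^nX$, whose pull-back to $X^{[n]}$ we denote by $\widetilde D$. We set $B:=-c_1(\OO_X^{[n]})$, where $\OO_X^{[n]}$ is the tautological bundle.

There is a simple source of rational curves in $X^{[n]}$. If $C\subset X$ is an integral curve of arithmetic genus $p_a(C)<n$, then every line bundle of degree $n$ on $C$ moves in a pencil. This gives a curve $R_C$ in $X^{[n]}$ with
\begin{equation}\label{eq:pencil}
\widetilde D.R_C=D.C\qquad\text{and}\qquad B.R_C=n+p_a(C)-1.
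\end{equation}
For many surfaces, these curves and the fibers of the Hilbert--Chow morphism cut out the nef cone once $n$ is large \cite{LQZ,BC,BM,BHL}. This leads to the following problem.
\begin{description}
\item[Question] What is the nef cone of $X^{[n]}$ when $d\ge3$? Is it still cut out by pencils?
\end{description}

The case where $X$ has Picard rank one and contains a line in some projective embedding is elementary, at least for tautological classes: the $(n-1)$-st power of the hyperplane bundle maps $X^{[n]}$ to a Grassmannian, and this map contracts the pencils on the line. Beyond cases of this kind, we are not aware of any answer for large $n$. The Hilbert scheme is then singular and reducible \cite{Iar}, and most of its points are not limits of reduced subschemes. The expected boundary of the nef cone usually has a fractional slope, so it does not come from a line bundle on $X$.

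\subsection*{Picard rank one}
Let $A$ be an ample line bundle on $X$. We write $\delta(A)$ for the least $A$-degree of an integral curve in $X$, and $g(A)$ for the largest arithmetic genus of an integral curve of that degree.

\begin{Thm}\label{thm:rankone}
Assume that $X$ has Picard rank one and $b_1(X)=0$. For all $n\gg0$, the nef cone of $X^{[n]}$ is spanned by
\[
\widetilde A\qquad\text{and}\qquad \bigl(n+g(A)-1\bigr)\widetilde A-\delta(A)B.
\]
Dually, the Mori cone is spanned by a curve in a fiber of the Hilbert--Chow morphism and by a pencil on a curve of degree $\delta(A)$ and genus $g(A)$.
\end{Thm}

\subsection*{A criterion for nefness}
Theorem \ref{thm:rankone} follows from our main result, which makes no assumption on $X$. We fix a very ample divisor $H$.

\begin{Thm}\label{thm:main}
Let $K$ be a compact subset of $\Amp(X)$. There are integers $a$ and $n_0$ such that, for all $n\ge n_0$ and all real classes $D\in nK$, the following are equivalent:
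\begin{enumerate}
\item $\widetilde D-B$ is nef on $X^{[n]}$.
\item $D.C\ge n+p_a(C)-1$ for every integral curve $C$ with $p_a(C)<n$.
\item $D.C\ge n+p_a(C)-1$ for every integral curve $C$ with $H.C\le a$.
\end{enumerate}
If they hold, then each integral curve in $X^{[n]}$ on which $\widetilde D-B$ has degree zero parameterizes subschemes of a single integral curve $C$ with $D.C=n+p_a(C)-1$.
\end{Thm}

To pass from tautological classes to the whole nef cone, we extend Fogarty's description \cite{Fog2} of the N\'eron--Severi space from surfaces to all dimensions.

\begin{Thm}\label{thm:NS}
If $b_1(X)=0$, then $(D,s)\mapsto\widetilde D-sB$ is an isomorphism $N^1(X)\oplus\R\to N^1(X^{[n]})$ for all $n\ge2$.
\end{Thm}

\subsection*{Higher Picard rank}
The compact set in Theorem \ref{thm:main} can be removed under the following assumption:
\begin{itemize}
\item[$(*)$] There is a cone $\Pi$, spanned by finitely many semiample line bundles, such that $\Amp(X)\subset\Aut(X)\cdot\Pi$.
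\end{itemize}
This holds with $\Pi=\Nef(X)$ in Picard rank one, for Fano manifolds, and for all Mori dream spaces. It also holds for K3 surfaces \cite{Ste} and abelian varieties \cite{PS}. Some assumption is needed, see Remark \ref{rem:Mumford}.

\begin{Thm}\label{thm:global}
Assume $(*)$, and let $n\gg0$.
\begin{enumerate}
\item The class $\widetilde D-sB$ is nef if and only if $D$ is nef, $s\ge0$, and
\[
D.C\ge s\bigl(n+p_a(C)-1\bigr)\quad\text{for every integral curve $C$ with $p_a(C)<n$.}
\]
If $b_1(X)=0$, these classes form the whole nef cone of $X^{[n]}$.
\item If $(*)$ holds with $\Pi=\Nef(X)$, it suffices to test finitely many curves $C$, which do not depend on $n$. In particular, $\Nef(X^{[n]})$ is rational polyhedral when $X$ is Fano.
\end{enumerate}
\end{Thm}

\subsection*{Higher order embeddings}
We say that a line bundle $L$ \emph{separates} a finite subscheme $Z$ if $H^0(X,L)\to H^0(Z,L|_Z)$ is surjective. It is \emph{$k$-very ample} if it separates all subschemes of length at most $k+1$. One step of our proof gives an exact formula for this invariant.

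\begin{Thm}\label{thm:veryample}
Let $A$ be an ample line bundle on $X$. For all $m\gg0$, the line bundle $mA$ is $k$-very ample if and only if $k\le m\,\delta(A)-2g(A)$.
\end{Thm}

\subsection*{Relations to earlier work}
\subsubsection*{Surfaces}
Catanese and G\"ottsche \cite{CG} related $k$-very ampleness to embeddings of the Hilbert scheme. Nef cones were computed for $\P^2$ in \cite{LQZ}, and for further rational surfaces in \cite{BC}. For K3 surfaces of Picard rank one, Theorem \ref{thm:rankone} is due to Bayer and Macr\`i \cite[Proposition 10.3]{BM}; as they do, we detect the boundary of the cone with the pencils $R_C$. The closest result to ours is that of \cite{BHL}, which treats surfaces with Picard group $\mathbb Z$ and del Pezzo surfaces of degree one. Both \cite{BM} and \cite{BHL} locate the first wall for ideal sheaves in the space of Bridgeland stability conditions on a surface. Unlike us, they obtain explicit bounds on $n$.

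\subsubsection*{Cayley--Bacharach theorems}
On surfaces, $k$-very ampleness is governed by the Reider-type theorem of Beltrametti and Sommese \cite{BeSo}. In higher dimension, Chen, Church and Zhao \cite{CCZ} use multiplier ideals to separate distinct points. Their bound has the leading term of Theorem \ref{thm:veryample} and an error of order $\sqrt m$. Banerjee \cite{Ban} proves an asymptotic Cayley--Bacharach theorem for points in projective space. We find our curves in a range where the $h$-vector of $Z$ is constant; this idea is due to Bigatti, Geramita and Migliore \cite{BGM}.

\subsubsection*{Positivity of determinant classes}
Proposition \ref{prop:positivity} belongs to the circle of positivity results for the determinant of cohomology in families of semistable objects, as in \cite{Fal} and \cite[Lemma 3.3]{BM}. We need a version with a real twist and a moving support, and we prove it directly, up to a controlled error.

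\subsection*{Open questions}
Our argument does not give an explicit value for $n_0$. When $b_1(X)\neq0$, there are further divisor classes coming from the Albanese variety, and we describe only the tautological slice of the nef cone. We also do not know whether the second class in Theorem \ref{thm:rankone} is always semiample.

\subsection*{Outline of the paper}
Section \ref{sec:review} recalls determinant classes and proves \eqref{eq:pencil}. To prove Theorem \ref{thm:main}, we round $D$ down to a line bundle $L$ and consider a one-parameter family of subschemes. If $L$ separates its general member, then $\widetilde D-B$ has positive degree on it. Otherwise, by Section \ref{sec:CB}, all but a bounded number of the points lie on a curve of bounded degree. Section \ref{sec:positivity} contains the estimates for this case: the motion of the curve contributes a positive term of order $n^2$, and all error terms have order at most $n$. We combine the two cases in Section \ref{sec:nef}.

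Section \ref{sec:NS} proves Theorem \ref{thm:NS}, and does not use Sections \ref{sec:positivity}--\ref{sec:nef}. Section \ref{sec:cones} deduces Theorems \ref{thm:rankone} and \ref{thm:global}, and gives examples.

\subsection*{Notation and conventions}
We work over $\C$. For a projective scheme $Y$, we write $N^1(Y)$ for the real vector space of line bundles modulo numerical equivalence. We fix a norm on $N^1(X)$, and write line bundles on $X$ additively when convenient. The Hilbert--Chow morphism is $\pi\colon X^{[n]}\to\Sym^nX$.

A \emph{pure curve} is a non-empty closed subscheme all of whose associated points have dimension one. We set $g_a:=\frac12(a-1)(a-2)$. Every one-dimensional subscheme $\Gamma\subset X$ with $H.\Gamma\le a$ satisfies $\chi(\OO_\Gamma)\ge1-g_a$, by \cite{Har}.

The letter $T$ always denotes a smooth connected projective curve, and $p\colon X\times T\to T$ is the projection. Classes on $X$ are pulled back to $X\times T$ without change of notation. The degree of a torsion sheaf on $T$ is its length.

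\section{Review: Determinant classes and pencils}\label{sec:review}

In this section, we set up the intersection numbers that we need and prove the easy implications of our theorems.

For a coherent sheaf $F$ on $X$, a coherent sheaf $\FF$ on $X\times T$, and $D\in N^1(X)$, we set
\[
\chi(F,D):=\int_X\ch(F)\,e^D\td(X),\qquad
\lambda(\FF,D):=\int_{X\times T}\ch(\FF)\,e^D\td(X).
\]
Both are additive in the sheaf and polynomial in $D$. For a line bundle $L$, Grothendieck--Riemann--Roch gives
\[
\lambda(\FF,L)=\sum_i(-1)^i\deg R^ip_*(\FF\otimes L).
\]
If $\FF$ has two-dimensional support with fundamental cycle $[\FF]$, then $\lambda(\FF,D)-\frac12D^2.[\FF]$ is an affine function of $D$. If $\FF$ has one-dimensional support, then
\begin{equation}\label{eq:monotone}
\lambda(\FF,D)-\lambda(\FF,D')=(D-D').[\FF],
\end{equation}
which is non-negative when $D-D'$ is nef.

A morphism $T\to X^{[n]}$ corresponds to a subscheme $\ZZ\subset X\times T$, finite and flat over $T$. We have $\widetilde D.T=D.\ZZ$, and therefore
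\begin{equation}\label{eq:degree}
(\widetilde D-B).T=\lambda(\OO_\ZZ,D).
\end{equation}
By Grothendieck's embedding, $m\widetilde H-B$ is ample for $m\gg0$. In particular, $-B$ is ample on the fibers of $\pi$.

\begin{Lem}\label{lem:necessary}
If $\widetilde D-sB$ is nef, then $D$ is nef, $s\ge0$, and $D.C\ge s(n+p_a(C)-1)$ for every integral curve $C$ with $p_a(C)<n$.
\end{Lem}

\begin{proof}
Let one point move along a curve $C$, and fix $n-1$ distinct points outside $C$. On this family $\widetilde D$ has degree $D.C$ and $B$ has degree zero. So $D$ is nef. A curve contracted by $\pi$ shows that $s\ge0$.

Now assume $p_a(C)<n$. A line bundle $M$ of degree $n$ on $C$ has two independent sections. As $C$ is integral, they define a relative Cartier divisor $\ZZ\subset C\times\P^1$ with ideal sheaf $M^{-1}\boxtimes\OO(-1)$. Hence
\[
\lambda(\OO_\ZZ,D)=-\lambda\bigl(M^{-1}\boxtimes\OO(-1),D\bigr)=\chi(M^{-1},D)=D.C-\bigl(n+p_a(C)-1\bigr)
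\]
for all $D$. This proves \eqref{eq:pencil} and the last claim.
\end{proof}

We will use the following fact twice.

\begin{Lem}\label{lem:slope}
Let $V$ be a vector bundle on $T$ whose non-zero quotient bundles all have slope at least $\mu$. If $V^{\oplus N}\to Q$ is a generically surjective map to a coherent sheaf, then $\deg Q\ge\mu\rk Q$.
\end{Lem}

\begin{proof}
The bundles $V$ and $V^{\oplus N}$ have the same smallest Harder--Narasimhan slope. So the bound holds for the image modulo its torsion. The torsion of the image and the cokernel both have non-negative degree.
\end{proof}

\section{Positivity in families of curves}\label{sec:positivity}

In this section, we estimate $\lambda$ for sheaves attached to a moving curve of bounded degree. We fix an integer $a\ge1$. All constants, including those implicit in $O(\cdot)$, depend only on $X$, $H$ and $a$ unless we say otherwise. In particular, they do not depend on $T$.

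Let $\HH_a^\circ$ be the open subset of the Hilbert scheme of $X$ that parameterizes integral curves of $H$-degree at most $a$. Let $\HH_a$ be its closure, with the reduced structure. It is projective, since only finitely many Hilbert polynomials occur.

\begin{Def}
A \emph{family of curves} over $T$ is the subscheme $\CC\subset X\times T$ defined by a morphism $T\to\HH_a$ whose image meets $\HH_a^\circ$. Its \emph{height} is $h=h(\CC):=H^2.\CC$.
\end{Def}

The scheme $\CC$ is an integral surface, because it is flat over $T$ with integral generic fiber. We have $h\ge0$, with equality if and only if $\CC=C\times T$ for an integral curve $C$.

\begin{Lem}\label{lem:height}
For every family of curves, the following estimates hold.
\begin{enumerate}
\item For a fixed line bundle $N$ on $\HH_a$, we have $N.T=O(h)$, with a constant that also depends on $N$.
\item $D_1.D_2.\CC=O(\|D_1\|\|D_2\|h)$.
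\item $\lambda(\OO_\CC,D)=\frac12D^2.\CC+O\bigl((1+\|D\|)h\bigr)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Let $S\subset\HH_a$ be an irreducible closed subvariety that meets $\HH_a^\circ$. By Noetherian induction, it suffices to find a dense open subset $S'\subset S$ such that the estimate holds for all $T\to S$ whose image meets $S'$.

The Chow form defines a morphism from the normalization $S^\nu$ to a projective space. It is generically injective, as an integral curve is determined by its cycle. So the pull-back $M$ of $\OO(1)$ is big. By Kodaira's lemma, there is $c>0$ such that $M^c\otimes N$ and $M^c\otimes N^{-1}$ have non-zero sections on $S^\nu$. Let $S'$ be the part of the normal locus of $S$ where neither section vanishes. If $T\to S$ meets $S'$, then it lifts to $S^\nu$, and $|N.T|\le c\,M.T$. Finally $M.T=h$: a general linear subspace of codimension two defines a section of $M$, whose divisor on $T$ is the push-forward of the intersection of $\CC$ with that subspace.

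(b) Choose a basis of $N^1(X)$ consisting of ample classes $A_i$ with $H-A_i$ nef. Then $0\le A_i.A_j.\CC\le h$.

(c) For a fixed line bundle $L$, the number $\lambda(\OO_\CC,L)$ is the degree on $T$ of a determinant line bundle on $\HH_a$. By (a) and (b), the affine function $\lambda(\OO_\CC,D)-\frac12D^2.\CC$ is therefore $O(h)$ at $0$ and at each member of a fixed integral basis of $N^1(X)$.
\end{proof}

The next proposition is the main estimate. Its point is that the constant does not depend on the degree of $\WW$.

\begin{Prop}\label{prop:positivity}
There is a constant $c$ with the following property. Let $\CC$ be a family of curves, and let $\GG\subset\OO_\CC$ be the ideal of a subscheme $\WW\subset\CC$ that is finite and flat over $T$. If $D\in N^1(X)$ satisfies $\chi(\GG_t,D)=0$, then
\[
\lambda(\GG,D)\le c\,h.
\]
\end{Prop}

\begin{proof}
The sheaf $\GG$ is flat over $T$, and $\GG_t$ is the ideal of $\WW_t$ in $\CC_t$. Let $e:=H.\CC_t$, and define
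\[
\gamma(E):=\frac{\lambda(\GG,E)-\lambda(\GG,E-H)}{e}\qquad\text{for }E\in N^1(X).
\]
This is an affine function, with $\gamma(E)-\gamma(D)=\frac1eH.(E-D).\CC$.

\emph{Step 1: Line bundles.} Let $L$ be a line bundle with $r:=\chi(\GG_t,L)>g_a$, and set $L':=L+(e-1)H$. We claim that
\begin{equation}\label{eq:step1}
\lambda(\GG,L)\le r\,\gamma(L').
\end{equation}

Fix $t$ with $\CC_t$ integral. A non-zero map $\GG_t\otimes L\to\omega_{\CC_t}$ would be injective, which is impossible since $r>\chi(\omega_{\CC_t})$. Thus $H^1(\GG_t\otimes L)=0$. It follows that $R^1p_*(\GG\otimes L)$ is torsion, and that $V:=p_*(\GG\otimes L)$ is a vector bundle of rank $r$ with fiber $H^0(\GG_t\otimes L)$ at $t$. Let $V'\subset V$ be the first step of its Harder--Narasimhan filtration, and let $\mu$ be the slope of $V'$. Then
\[
\lambda(\GG,L)\le\deg V\le r\mu.
\]

Choose a non-zero section $u\in V'_t\subset H^0(\GG_t\otimes L)$, and then a general divisor $H_0\in|H|$. The members of $|H|$ that contain a given curve form a subset of codimension at least two. So $H_0$ contains no one-dimensional component of any fiber of $\CC$. Moreover, $H_0$ meets $\CC_t$ transversally in $e$ smooth points, at each of which $u$ generates $\GG_t\otimes L$. The sheaf
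\[
Q:=p_*\bigl((\GG\otimes L')|_{H_0\times T}\bigr)
\]
therefore has rank $e$ and degree $e\gamma(L')$. Since $(e-1)H$ separates any $e$ points, the multiplication map $H^0(X,(e-1)H)\otimes V'\to Q$ is surjective at $t$. Lemma \ref{lem:slope} gives $\mu\le\gamma(L')$, and \eqref{eq:step1} follows.

\emph{Step 2: Real classes.} Consider the function
\[
f(E):=\lambda(\GG,E)-\gamma(D)\,\chi(\GG_t,E)-\tfrac12(E-D)^2.\CC.
\]
It is affine in $E$. It satisfies $f(D)=\lambda(\GG,D)$ and $f(D)-f(D-H)=\frac12h\ge0$.

There is a constant $\rho$ such that each point of $N^1(X)$ is a convex combination of classes of line bundles at distance at most $\rho$ from it. Choose a constant $m>0$ such that $(m-g_a-1)H+E$ is nef whenever $\|E\|\le\rho$. Let $L$ be a line bundle at distance at most $\rho$ from $D+mH$. Then $\|L-D\|=O(1)$, and $r=\chi(\GG_t,L)=(L-D).\CC_t$ satisfies $g_a<r=O(1)$. By \eqref{eq:step1} and Lemma \ref{lem:height}(b),
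\[
f(L)\le r\bigl(\gamma(L')-\gamma(D)\bigr)-\tfrac12(L-D)^2.\CC\le c\,h
\]
for a constant $c$. Taking a convex combination, we get $f(D)\le f(D+mH)\le c\,h$.
\end{proof}

Finally, we control a bounded number of points outside the curve. The \emph{flat part} of a subscheme of $X\times T$ is the schematic closure of its generic fiber.

\begin{Lem}\label{lem:residual}
Given $k\ge0$, there are constants $m_1$ and $c$, depending also on $k$, with the following property. Let $\CC$ be a family of curves, let $\ZZ\subset X\times T$ be finite and flat over $T$, and let $\WW$ be the flat part of $\ZZ\cap\CC$. Assume that $\RR:=\ker(\OO_\ZZ\to\OO_\WW)$ has rank at most $k$ over $T$. Then $\lambda(\RR,D)\ge-c\,h$ whenever $D-m_1H$ is nef.
\end{Lem}

\begin{proof}
Choose $m_0$ such that, for all $[C]\in\HH_a$, the sheaf $\II_C(m_0H)$ is globally generated and has no higher cohomology. Then $V:=p_*\II_\CC(m_0H)$ is pulled back from a vector bundle on $\HH_a$. So $\deg V=O(h)$ by Lemma \ref{lem:height}(a). As $V$ embeds in a trivial bundle, all its subsheaves have non-positive degree. Hence all its quotient bundles have slope at least $\deg V$.

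The map $\II_\CC\to\RR$ is surjective over a general point $t\in T$, so $V_t$ generates $\RR_t(m_0H)$. If a subspace generates a module of length at most $k$ over a polynomial ring, then its multiples by polynomials of degree at most $k$ span the module. Indeed, the spans increase strictly with the degree until they fill the module. With $m_1:=m_0+k$, the map
\[
H^0(X,kH)\otimes V\to p_*\RR(m_1H)
\]
is thus generically surjective. Lemma \ref{lem:slope} gives $\lambda(\RR,m_1H)\ge k\deg V$, and we conclude by \eqref{eq:monotone}.
\end{proof}

\section{Subschemes that are not separated}\label{sec:CB}

In this section, we show that a finite subscheme which a large line bundle fails to separate has a long intersection with a curve of bounded degree. The subscheme need not be reduced, or even smoothable.

We use two results on a polynomial ring $S$ over $\C$.
\begin{itemize}
\item (Green \cite{Gre}.) If $R$ is a graded quotient of $S$ with $\dim R_j\le j$, then $R_j=yR_{j-1}$ for a general linear form $y$.
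\item (Bayer--Stillman \cite[Theorem 1.10]{BaSt}.) Let $J\subset S$ be an ideal generated in degrees at most $j$. Assume that there are linear forms $x,y$ with
\begin{equation}\label{eq:BS}
(J:x)_j=J_j,\qquad ((J,x):y)_j=(J,x)_j,\qquad (J,x,y)_j=S_j.
\end{equation}
Then $J$ is $j$-regular.
\end{itemize}

\begin{Prop}\label{prop:CB}
For every $\epsilon>0$, there are integers $a$ and $n_1$ with the following property. Let $n\ge n_1$, and let $L$ be a line bundle with $L-\epsilon nH$ nef. If $L$ does not separate a subscheme $Z$ of length at most $n$, then there is a pure curve $\Gamma\subset X$ with $H.\Gamma\le a$ and
\begin{equation}\label{eq:CB}
\len(Z\cap\Gamma)\ge L.\Gamma+2\chi(\OO_\Gamma).
\end{equation}
\end{Prop}

\begin{proof}
Set $a:=\lceil8/\epsilon\rceil$ and $m:=\lfloor\epsilon n/4\rfloor$. For large $n$, we have $n/m\le a\le m$.

\emph{Step 1: A regular scheme containing $Z$.} Embed $X$ by $|H|$. Let $S$ be the coordinate ring of the ambient projective space, and let $I\subset S$ be the saturated ideal of $Z$. Choose a linear form $x$ that vanishes at no point of $Z$. Then $x$ is a non-zero-divisor on $S/I$, and $R:=S/(I,x)$ has dimension $\len Z\le n$ over $\C$. Hence $\dim R_{j_0}\le a$ for some $j_0$ with $m<j_0\le2m$.

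By Green's theorem, multiplication by a general linear form $y$ maps $R_{i-1}$ onto $R_i$ for $i=j_0$, and so for all $i\ge j_0$. The dimension can drop at most $a$ times after $j_0$. Thus $y\colon R_j\to R_{j+1}$ is bijective for some $j$ with $j_0\le j\le j_0+a$.

Let $J$ be the ideal generated by $I_j$. Since $J\subset I$ and $J_j=I_j$, the equalities \eqref{eq:BS} for $J$ follow from the same equalities for $I$, which we have just arranged. So $J$ is $j$-regular, and has a linear free resolution.

Let $Y\supset Z$ be the scheme defined by $J$. For large $n$, the forms of degree $j$ in the ideal of $X$ cut out $X$, so $Y\subset X$. By the last equality in \eqref{eq:BS}, the ring $S/(J,x)$ has dimension at most $a$ in every degree $i\ge j$. So the Hilbert function of $S/J$ eventually grows by at most $a$ at each step. Hence $\dim Y\le1$, and the one-dimensional part of $Y$ has degree at most $a$.

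\emph{Step 2: Sections on $Y$ extend to $X$.} Restricting the resolution of $J$ to $X$ gives a complex
\[
\dots\to F_1\to F_0\to\II_{Y/X}\to0,
\]
where $F_i$ is a sum of copies of $\OO_X(-(j+i)H)$. The last map is surjective, and the complex is exact outside $Y$. For $0\le i<d$, we have $j+i\le\frac12\epsilon n+a+d$. So Kodaira vanishing gives $H^{i+1}(F_i\otimes L)=0$ for all $i\ge0$, once $n$ is large. The homology sheaves of the complex are supported in dimension at most one, and have no cohomology above degree one. Splitting the complex into short exact sequences, as in \cite{GLP}, we obtain $H^1(\II_{Y/X}\otimes L)=0$.

It follows that $H^0(Y,L)\to H^0(Z,L)$ is not surjective. Therefore $H^1(\II_{Z/Y}\otimes L)\neq0$.

\emph{Step 3: Duality.} For a closed subscheme $\Gamma\subset Y$, write $G_\Gamma:=\II_{Z\cap\Gamma/\Gamma}\otimes L$. Choose $\Gamma$ minimal with $H^1(G_\Gamma)\ne0$. Removing isolated and embedded points does not change this group, so $\Gamma$ is a pure curve. By Serre duality, there is a non-zero map $u\colon G_\Gamma\to\omega_\Gamma$. Its image $F$ is pure of dimension one, and $H^1(F)\neq0$.

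Let $\Gamma'\subset\Gamma$ be defined by the annihilator of $F$. The surjection $G_\Gamma\otimes\OO_{\Gamma'}\to G_{\Gamma'}$ has a kernel of finite length. As $F$ is pure, it is a quotient of $G_{\Gamma'}$. So $H^1(G_{\Gamma'})\ne0$, and $\Gamma'=\Gamma$ by minimality. Since $G_\Gamma$ is invertible outside $Z$, this means that $u$ is injective at the generic points of $\Gamma$. By purity, $u$ is injective.

The sheaves $\OO_\Gamma$ and $\omega_\Gamma$ have the same length at each generic point. So the cokernel of $u$ has finite length, and
\[
L.\Gamma+\chi(\OO_\Gamma)-\len(Z\cap\Gamma)=\chi(G_\Gamma)\le\chi(\omega_\Gamma)=-\chi(\OO_\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:veryample}]
Write $\delta=\delta(A)$ and $g=g(A)$, and set $L:=mA$ and $n:=m\delta-2g+1$. There is $\epsilon>0$ such that $L-\epsilon nH$ is nef for all large $m$.

Suppose that $L$ does not separate a subscheme of length at most $n$. Proposition \ref{prop:CB} gives a pure curve $\Gamma$ with $n\ge mA.\Gamma+2\chi(\OO_\Gamma)$ and $\chi(\OO_\Gamma)\ge1-g_a$. For $m\gg0$, this forces $A.\Gamma=\delta$. Then $\Gamma$ is irreducible and generically reduced, hence integral. So $\chi(\OO_\Gamma)\ge1-g$, and $n\ge m\delta-2g+2$. This is a contradiction.

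Conversely, let $C$ be an integral curve of degree $\delta$ and genus $g$. For $m\gg0$, we have $H^1(C,L)=0$, and there is an injection $\omega_C\otimes L^{-1}\to\OO_C$. Its image is the ideal of a subscheme $Z\subset C$ of length $m\delta-2g+2$. Since $H^1(\II_{Z/C}\otimes L)=H^1(\omega_C)\neq0$, the line bundle $L$ does not separate $Z$.
\end{proof}

\section{The criterion for nefness}\label{sec:nef}

In this section, we prove Theorem \ref{thm:main}. Implicit constants now depend only on $X$, $H$ and $K$, and so does the meaning of ``$n$ large''.

Choose $\epsilon>0$ such that $E-2\epsilon H$ is nef for all $E\in K$, and let $a$ be given by Proposition \ref{prop:CB}. Then (a) implies (b) by Lemma \ref{lem:necessary}, and (b) implies (c) for $n>g_a$. From now on we assume (c).

Choose a line bundle $L$ such that $D-L$ is ample and $\|D-L\|=O(1)$. For large $n$, the class $L-\epsilon nH$ is nef. Let $T\to X^{[n]}$ be a non-constant morphism, with corresponding family $\ZZ$. By \eqref{eq:degree}, we must show that $\lambda(\OO_\ZZ,D)\ge0$, and describe the case of equality. If $\pi$ contracts $T$, then $\lambda(\OO_\ZZ,D)=-B.T>0$. So we may assume $H.\ZZ>0$.

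\subsection*{Separated subschemes}
Assume that $L$ separates $\ZZ_t$ for some $t$. Then $p_*(\OO_\ZZ\otimes L)$ is generically generated by its global sections. So $\lambda(\OO_\ZZ,L)\ge0$, and $\lambda(\OO_\ZZ,D)>0$ by \eqref{eq:monotone}.

\subsection*{Subschemes concentrated on a curve}
Now assume that $L$ separates no $\ZZ_t$. For each $t$, Proposition \ref{prop:CB} gives a pure curve $\Gamma$ of degree at most $a$ that satisfies \eqref{eq:CB}. In particular, $L.\Gamma\le n+O(1)$. On the other hand, (c) gives $L.C\ge n-O(1)$ for each integral component $C$ of $\Gamma$. So for large $n$, the cycle of $\Gamma$ consists of one component with multiplicity one. As $\Gamma$ is pure, it is integral.

The pairs $(t,[C])\in T\times\HH_a^\circ$ with
\[
\len(\ZZ_t\cap C)\ge L.C+2-2p_a(C)
\]
form a closed subset, and we have shown that it surjects onto $T$. It contains a curve that dominates $T$. We replace $T$ by the smooth projective model of this curve; this multiplies $\lambda(\OO_\ZZ,D)$ by a positive integer. We obtain a family of curves $\CC$, of height $h$ and with fibers of genus $g\le g_a$, such that the flat part $\WW$ of $\ZZ\cap\CC$ has degree
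\begin{equation}\label{eq:w}
w\ge L.\CC_t+2-2g
\end{equation}
over $T$. Define $\GG$ and $\RR$ by the exact sequences
\[
0\to\GG\to\OO_\CC\to\OO_\WW\to0,\qquad 0\to\RR\to\OO_\ZZ\to\OO_\WW\to0.
\]
We have $\chi(\GG_t,D)=D.\CC_t+1-g-w$. By (c) and \eqref{eq:w},
\begin{equation}\label{eq:bounded}
0\le n-w\le\chi(\GG_t,D)\le(D-L).\CC_t+g-1=O(1).
\end{equation}

Set $s:=\chi(\GG_t,D)/(H.\CC_t)$ and $D':=D-sH$, so that $\chi(\GG_t,D')=0$. By \eqref{eq:bounded}, we have $0\le s=O(1)$. Hence $\|D'\|=O(n)$, and $D'-\epsilon nH$ is nef for large $n$. Additivity and \eqref{eq:monotone} give
\[
\lambda(\OO_\ZZ,D)=s\,H.\ZZ+\lambda(\OO_\CC,D')-\lambda(\GG,D')+\lambda(\RR,D').
\]
We estimate the last three terms, with a constant $c$ that does not depend on $n$ or $T$.
\begin{itemize}
\item Since $D'-\epsilon nH$ is nef, Lemma \ref{lem:height}(c) gives $\lambda(\OO_\CC,D')\ge\frac12\epsilon^2n^2h-cnh$.
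\item Proposition \ref{prop:positivity} gives $\lambda(\GG,D')\le ch$.
\item By \eqref{eq:bounded}, the rank $n-w$ of $\RR$ is bounded. So Lemma \ref{lem:residual} gives $\lambda(\RR,D')\ge-ch$ for large $n$.
\end{itemize}
Altogether,
\[
\lambda(\OO_\ZZ,D)\ge s\,H.\ZZ+\bigl(\tfrac12\epsilon^2n^2-cn-2c\bigr)h.
\]
The coefficient of $h$ is positive for large $n$. So $\lambda(\OO_\ZZ,D)\ge0$, and equality forces $h=0$ and $s=0$. In that case $\CC=C\times T$, and \eqref{eq:bounded} gives $w=n$ and $D.C=n+g-1$. Thus $\ZZ=\WW\subset C\times T$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{The N\'eron--Severi space of the Hilbert scheme}\label{sec:NS}

In this section, we prove Theorem \ref{thm:NS}. Homology and cohomology have rational coefficients. Let $P_n$ be the punctual Hilbert scheme of subschemes of $\C^d$ of length $n$ supported at the origin. The fibers of $\pi$ are homeomorphic to products of such schemes.

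\subsection*{The punctual Hilbert scheme}
The first lemma follows from the work of Fogarty \cite{Fog1} and Horrocks \cite{Hor} on unipotent group actions. We include a proof.

\begin{Lem}\label{lem:H1}
The scheme $P_n$ is connected, and $H^1(P_n)=0$.
\end{Lem}

\begin{proof}
Let $\mathbb G_a$ act on a reduced projective scheme $Y$, with fixed locus $F$. By Rosenlicht's cross-section theorem \cite{Ros} and Noetherian induction, $Y\setminus F$ has a finite stratification by invariant subsets of the form $\mathbb G_a\times V$. So its Borel--Moore homology vanishes in degrees zero and one, and is spanned in degree two by classes of orbits. The closure of an orbit is obtained by adding a point of $F$, so these classes come from $H_2(Y)$. The long exact sequence shows that $H_i(F)\to H_i(Y)$ is bijective for $i=0,1$.

Let $\mathfrak m$ be the ideal of the origin. Then $P_n$ is the fixed locus of the group $1+\mathfrak m/\mathfrak m^n$ on the Grassmannian of subspaces of codimension $n$ in $\C[x_1,\dots,x_d]/\mathfrak m^n$. This group is a product of copies of $\mathbb G_a$, and we apply the previous paragraph to one factor at a time.
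\end{proof}

Identify the unit polydisc $\Delta\subset\C^d$ with a coordinate neighborhood in $X$. Let $M\subset X^{[n]}$ be the analytic open subset of subschemes supported in $\Delta$. Since $\pi$ is proper, the corresponding subsets for the smaller polydiscs $r\Delta$ form a fundamental system of neighborhoods of $P_n$. By scaling, their inclusions in $M$ are homotopy equivalences. So restriction is an isomorphism
\begin{equation}\label{eq:retract}
H^*(M)\cong H^*(P_n).
\end{equation}
The same holds for the subsets $M^{ij}\subset M$ and $P_n^{ij}\subset P_n$ of subschemes of the $(x_i,x_j)$-plane.

\begin{Lem}\label{lem:local}
Let $N$ be a line bundle on $X^{[n]}$. There is $s\in\Q$ such that $\xi:=c_1(N)+sB$ restricts to zero in $H^2(M)$.
\end{Lem}

\begin{proof}
By \cite{ES}, the space $H^2(P_n^{12})$ is one-dimensional. It is spanned by the ample class $-B$. Choose $s$ so that $\xi$ vanishes on $P_n^{12}$. The connected group $\mathrm{GL}_d$ acts on $P_n$, and transitively on planes. So $\xi$ vanishes on every $P_n^{ij}$, and hence on every $M^{ij}$.

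The compact torus $G=(S^1)^d$ acts on $M$, and its fixed points are the monomial subschemes. As $H^1(M)=0$, the Serre spectral sequence shows that $\xi|_M$ lifts to $H^2_G(M)$. Fix a lift. It has a weight $w_i(Z)\in\Q$ at each point $Z$ fixed by the $i$-th circle, and $w_i$ is locally constant on the fixed locus of that circle. We claim that $w_i$ takes the same value at all monomial subschemes.

Let $Z$ be monomial. For $\beta=(\beta_j)_{j\neq i}$, let $\nu_\beta$ be the number of monomials $x^\beta x_i^l$ outside its ideal. The non-zero $\nu_\beta$ form a partition of $n$. We use Hartshorne's distraction \cite{Har}. For small $z\ne0$, let $Z_z$ be the disjoint union of the schemes
\[
x_j=\beta_jz\quad(j\ne i),\qquad x_i^{\nu_\beta}=0.
\]
If $x^\alpha$ vanishes on $Z$, then $x_i^{\alpha_i}\prod_{j\ne i}\prod_{0\le l<\alpha_j}(x_j-lz)$ vanishes on $Z_z$. Since both schemes have length $n$, it follows that $Z_z\to Z$ as $z\to0$. Each $Z_z$ is fixed by the $i$-th circle. We can move its components freely in the directions $x_j$ with $j\neq i$, and configuration spaces of a polydisc of dimension $d-1\ge1$ are connected. So $w_i(Z)$ depends only on the partition $(\nu_\beta)$.

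Every partition occurs for a monomial subscheme in $M^{ij}$, for any fixed $j\ne i$. On the connected space $M^{ij}$, the class $\xi$ vanishes. So its lift comes from $H^2_G(\mathrm{pt})$ there, and has the same weight at all fixed points. This proves the claim.

By the localization formula on $\P^1$, the class $\xi$ has degree zero on every curve in $P_n$ that is invariant under $(\C^*)^d$. By Borel's fixed point theorem on the Chow variety, every curve in $P_n$ is homologous to a sum of invariant ones. So $\xi|_{P_n}$ is the class of a numerically trivial $\Q$-line bundle. On a projective scheme, some power of a numerically trivial line bundle is algebraically equivalent to zero \cite[Theorem 9.6.3]{Kle}. Thus $\xi|_{P_n}=0$, and we conclude by \eqref{eq:retract}.
\end{proof}

\subsection*{Descent to the symmetric product}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
The first two kinds of curves in the proof of Lemma \ref{lem:necessary} show that the map is injective.

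For surjectivity, let $N$ and $\xi$ be as in Lemma \ref{lem:local}. The section of $R^2\pi_*\Q$ defined by $\xi$ vanishes over $\Sym^n\Delta$. Stratify $\Sym^nX$ by partitions of $n$. Each stratum is connected and meets $\Sym^n\Delta$, and $\pi$ is topologically locally trivial over it. So the section vanishes everywhere.

By Lemma \ref{lem:H1}, we have $\pi_*\Q=\Q$ and $R^1\pi_*\Q=0$. The Leray spectral sequence shows that $\xi$ is pulled back from $H^2(\Sym^nX)=H^2(X^n)^{S_n}$. Since $b_1(X)=0$, it is induced by a class $\alpha\in H^2(X)$.

Fix distinct points $q_1,\dots,q_{n-1}\in X$, and let $X'$ be the blow-up of $X$ at these points. The map $x\mapsto\{x,q_1,\dots,q_{n-1}\}$ extends to a morphism $\iota\colon X'\to X^{[n]}$. The pull-back of $\alpha$ to $X'$ equals $\iota^*\xi$, which is the class of a $\Q$-divisor. Pushing forward, we see that $\alpha$ is the class of a $\Q$-divisor $D$. Thus $c_1(N)=\widetilde D-sB$.
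\end{proof}

\section{Nef cones and examples}\label{sec:cones}

In this section, we remove the compact set from Theorem \ref{thm:main} and compute some nef cones.

\begin{proof}[Proof of Theorem \ref{thm:global}]
The conditions in (a) are necessary by Lemma \ref{lem:necessary}, and the last sentence of (a) is Theorem \ref{thm:NS}. We prove that the conditions are sufficient. If $s=0$, this is clear, so we may assume $s=1$. By adding a small ample class and passing to the limit, we may assume that $D$ is ample. After applying an automorphism, we may then assume $D\in\Pi$.

Let $A_1,\dots,A_r$ be globally generated line bundles that span $\Pi$. Call a subset $I\subset\{1,\dots,r\}$ \emph{ample} if $\sum_{i\in I}A_i$ is ample. For each subset $I$ that is not ample, fix an integral curve $C_I$ with $A_i.C_I=0$ for all $i\in I$. Choose $0<\eta<1$ such that $\eta\sum_{i=1}^rA_i.C_I<\frac12$ for all these curves. Define
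\[
K:=\bigcup_{I\text{ ample}}\Bigl\{\,\sum_{i=1}^r y_iA_i\ :\ 0\le y_i\le2\text{ for all }i,\ \text{ and }y_i\ge\eta\text{ for }i\in I\Bigr\}.
\]
This is a compact subset of $\Amp(X)$. Let $a$ and $n_0$ be given by Theorem \ref{thm:main}. Let $\Sigma$ consist of the curves $C_I$ and of all integral curves of $H$-degree at most $a$. Take $n\ge\max(n_0,2)$ larger than the genus of every curve in $\Sigma$. We will use only that
\begin{equation}\label{eq:Sigma}
D.C\ge n+p_a(C)-1\qquad\text{for all }C\in\Sigma.
\end{equation}

Write $D=\sum x_iA_i$ with $x_i\ge0$. The set $I=\{i:x_i\ge\eta n\}$ is ample, for otherwise $D.C_I<n/2$, contrary to \eqref{eq:Sigma}. So $D_0:=\sum\min(x_i,2n)A_i$ lies in $nK$.

The class $D_0$ also satisfies \eqref{eq:Sigma}. Indeed, if $A_i.C>0$ for some $i$ with $x_i>2n$, then $D_0.C\ge2n$; otherwise $D_0.C=D.C$. By Theorem \ref{thm:main}, the class $\widetilde D_0-B$ is nef. As $D-D_0$ is nef, so is $\widetilde D-B$. This proves (a).

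If $\Pi=\Nef(X)$, no automorphism is needed, so it suffices to test the curves in $\Sigma$. They form a bounded family, and give only finitely many pairs of a numerical class and a genus. Since Fano manifolds have $b_1=0$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
By Theorem \ref{thm:global}, the nef cone is spanned by $\widetilde A$ and $x_n\widetilde A-B$, where $x_n$ is the maximum of $(n+p_a(C)-1)/(A.C)$ over a finite set of curves independent of $n$. We may add to this set a curve of degree $\delta(A)$ and genus $g(A)$. For $n\gg0$, that curve attains the maximum. The description of the Mori cone follows by duality from \eqref{eq:pencil}.
\end{proof}

\begin{Ex}
Let $X$ be a del Pezzo manifold of degree one and dimension $d\ge3$, that is, a smooth sextic in $\P(1^d,2,3)$. Let $A=\OO_X(1)$. Any $d-1$ independent sections of $A$ cut out an integral curve of degree one and genus one. On any other curve of degree one, $A$ has two independent sections, so the curve is a $\P^1$. Thus $\delta(A)=g(A)=1$, and for $n\gg0$
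\[
\Nef(X^{[n]})=\bigl\langle\widetilde A,\ n\widetilde A-B\bigr\rangle.
\]
By Theorem \ref{thm:veryample}, the line bundle $nA$ does not separate all subschemes of length $n$. So even though the boundary class comes from a line bundle on $X$, its nefness is not explained by the associated map to a Grassmannian.
\end{Ex}

\begin{Ex}
Let $X\subset\P^{d+1}$ be a very general hypersurface of degree $e\gg d\ge3$, and let $A=\OO_X(1)$. By \cite{CCZ}, every curve on $X$ has degree at least $e$. Plane sections have degree $e$ and the largest possible genus $g_e$. So for $n\gg0$
\[
\Nef(X^{[n]})=\Bigl\langle\widetilde A,\ \Bigl(\frac ne+\frac{e-3}2\Bigr)\widetilde A-B\Bigr\rangle.
\]
For a smooth hypersurface of the same degree that contains a line, the second generator is $(n-1)\widetilde A-B$ instead. Thus the nef cone jumps in families in which the Picard group of $X$ is constant.
\end{Ex}

\begin{Rem}\label{rem:Mumford}
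Theorem \ref{thm:global} fails without an assumption such as $(*)$. Mumford's example \cite[Example 1.5.2]{Laz} is a ruled surface with a line bundle $E$ such that $E^2=0$ and $E.C>0$ for all curves $C$. The class $D=2nE$ satisfies all the inequalities with $s=1$. However, under the morphism $\iota\colon X'\to X^{[n]}$ of Section \ref{sec:NS}, the class $B$ pulls back to the sum of the $n-1$ exceptional curves. So $\iota^*(\widetilde D-B)$ has self-intersection $1-n<0$, and $\widetilde D-B$ is not nef.
\end{Rem}

\begin{thebibliography}{BHL+16}

\bibitem[Ban24]{Ban} I.~Banerjee, \emph{Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, preprint, 2024.

\bibitem[BC13]{BC} A.~Bertram and I.~Coskun, \emph{The birational geometry of the Hilbert scheme of points on surfaces}, in: Birational geometry, rational curves, and arithmetic, Springer, 2013, 15--55.

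\bibitem[BGM94]{BGM} A.~Bigatti, A.~V.~Geramita and J.~Migliore, \emph{Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. 346 (1994), 203--235.

\bibitem[BHL+16]{BHL} B.~Bolognese, J.~Huizenga, Y.~Lin, E.~Riedl, B.~Schmidt, M.~Woolf and X.~Zhao, \emph{Nef cones of Hilbert schemes of points on surfaces}, Algebra Number Theory 10 (2016), 907--930.

\bibitem[BM14]{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014), 707--752.

\bibitem[BS87]{BaSt} D.~Bayer and M.~Stillman, \emph{A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987), 1--11.

\bibitem[BS91]{BeSo} M.~Beltrametti and A.~J.~Sommese, \emph{Zero cycles and $k$th order embeddings of smooth projective surfaces}, in: Problems in the theory of surfaces and their classification, Sympos. Math. XXXII, Academic Press, 1991, 33--48.

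\bibitem[CCZ24]{CCZ} N.~Chen, B.~Church and J.~Zhao, \emph{Curves on complete intersections and measures of irrationality}, arXiv:2406.12101.

\bibitem[CG90]{CG} F.~Catanese and L.~G\"ottsche, \emph{$d$-very-ample line bundles and embeddings of Hilbert schemes of $0$-cycles}, Manuscripta Math. 68 (1990), 337--341.

\bibitem[ES87]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987), 343--352.

\bibitem[Fal93]{Fal} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[Fog68]{Fog1} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[Fog73]{Fog2} J.~Fogarty, \emph{Algebraic families on an algebraic surface, II: the Picard scheme of the punctual Hilbert scheme}, Amer. J. Math. 95 (1973), 660--687.

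\bibitem[GLP83]{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem[Gre89]{Gre} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem[Har66]{Har} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966), 5--48.

\bibitem[Hor69]{Hor} G.~Horrocks, \emph{Fixed point schemes of additive group actions}, Topology 8 (1969), 233--242.

\bibitem[Iar72]{Iar} A.~Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. 15 (1972), 72--77.

\bibitem[Kle05]{Kle} S.~Kleiman, \emph{The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

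\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LQZ03]{LQZ} W.-P.~Li, Z.~Qin and Q.~Zhang, \emph{Curves in the Hilbert schemes of points on surfaces}, Contemp. Math. 322 (2003), 89--96.

\bibitem[PS12]{PS} A.~Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J. Math. Sci. Univ. Tokyo 19 (2012), 243--261.

\bibitem[Ros56]{Ros} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[Ste85]{Ste} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985), 507--513.

\end{thebibliography}

\end{document}
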